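\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\fr}{\mathfrak}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{The Nonabelian Abel Transform and Integrability of\\
Homogeneous Poisson Structures on Loop Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the generic Evens--Lu Hamiltonian system on the loop space of every
simply connected irreducible compact symmetric space: in explicit global
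coordinates it is a family of uncoupled harmonic oscillators. The coordinates
come from a nonabelian half-integral, the ordered exponential of
$B(\theta+t^2)$ over the line. For any compact Lie group this transform is a
homeomorphism from $L^2$ potentials of mean zero onto the $W^{1/2}$ loops whose
Birkhoff factorization has a positive middle term. It turns the block Toeplitz
determinant into a Gaussian. We also prove Pickrell's conjecture that Lu's
coordinates split the symplectic form in the group case.
\end{abstract}

\section{Introduction}

The aim of this paper is to solve the Hamiltonian systems which Pickrell
\cite{P} attached to loop spaces of symmetric spaces.

Let $X=U/K$ be a simply connected irreducible compact symmetric space. Here $U$
is simply connected, $K$ is the fixed group of an involution $\Theta$, and
$\phi(uK)=u\Theta(u)^{-1}$ is the Cartan embedding. A $\Theta$-stable triangular
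decomposition of $\fr u^{\mathbb C}$ determines a homogeneous Poisson structure on
$X$ \cite{EL,C,CP}, and one on the space $LX$ of real analytic loops \cite{P}.
The symplectic leaf $(S(1),\omega)$ through the basepoint of $LX$ consists of the
loops whose Cartan image has a triangular factorization $g=n_-an_+$ with $a$
positive. Rotations of the circle and a maximal torus $T_0\subset K$ act on this
leaf. Their momentum map is built from $\log a$ and the logarithm of
\[
\tau(g)=\det\big(A(g)^*A(g)\big),
\]
where $A(g)$ is the block Toeplitz operator with symbol $g$.

The main problem posed in \cite{P} is whether these systems are solvable. When
$X$ is a group (type II), Pickrell conjectured that Lu's coordinates on Schubert
cells \cite{Lu} split $\omega$, and he showed that they split the momentum map.
This led to the root subgroup factorization of loops \cite{PP,BP}. When $X$ is of
type I that method does not apply, because the symmetry $g\mapsto\Theta(g)^{-1}$
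which cuts out $\phi(X)$ reverses the order of a product. The problem is left
open in \cite{P} even for $X=S^2$.

We treat both types at once, by replacing the product over roots with a product
over the real line. Let $L^2_0(\fr u(N))$ be the space of square integrable
functions $B=\sum_{n\ne0}B_ne^{in\theta}$ with values in $\fr u(N)$. Put
\begin{equation}\label{Lambda}
\Lambda=\Lambda(B)=-\frac i2\sum_{n>0}\frac1n[B_n,B_n^*].
\end{equation}
Let $\Psi(t,t';\theta)$ be the propagator from time $t'$ to time $t$ of the
equation
\begin{equation}\label{ode}
\frac{d\psi}{dt}=B(\theta+t^2)\,\psi .
\end{equation}
The \emph{nonabelian Abel transform} of $B$ is the loop
\begin{equation}\label{defE}
\E(B)(\theta)=\lim_{R\to\infty}R^{-\Lambda}\,\Psi(R,-R;\theta)\,R^{\Lambda}.
\end{equation}
Let $\mathbb P$ be the set of $g\in W^{1/2}(S^1,U(N))$ such that $A(g)$ is
invertible and the middle term $a(g)$ of the Birkhoff factorization
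$g=g_-a(g)g_+$ is positive definite.

The paper is arranged as follows. Section~\ref{sec:loops} fixes notation. In
Sections~\ref{sec:abel}--\ref{sec:critical} we construct $\E$, invert it, and
prove the following Plancherel theorem. We write $|x|^2=\tr x^*x$.

\begin{theorem}\label{thm:abel}
Let $K$ be any closed subgroup of $U(N)$. Then $\E$ is a homeomorphism from
$L^2_0(\fr k)$ onto the set of $K$-valued loops in $\mathbb P$. The loop
$g=\E(B)$ is real analytic if and only if $B$ is. For all $B$,
\begin{equation}\label{plancherel}
\det\big(A(g)^*A(g)\big)=\exp\Big(-\pi\sum_{n>0}|B_n|^2\Big),\qquad
a(g)=\exp\Big(-\frac\pi2\sum_{n>0}\frac1n[B_n,B_n^*]\Big).
\end{equation}
\end{theorem}

When $N=1$, $\log g$ is a half-integral of $B$, and the first formula is the
evaluation of the constant in the strong Szeg\H o theorem; see \cite{W}. An
inversion formula is given in \eqref{inversion}.

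In Section~\ref{sec:symmetric} we apply this to symmetric spaces. Fix an
embedding $U\subset U(N)$ whose trace form is $\Theta$-invariant, and use that
form to normalize $\omega$. Consider the $(-1)$-eigenspace of $\Theta$ in the
positive nilpotent part of the polynomial loop algebra. Choose for it an
orthonormal basis $x_jz^{n_j}$, where $x_j$ has weight $\beta_j$ under $\fr t_0$.

\begin{theorem}\label{thm:main}
For $X$ of either type, the Abel transform defines coordinates $(\zeta_j)$ on
$S(1)$ with the following properties.

{\rm (a)} They map $S(1)$ bijectively onto the complex sequences which decay
exponentially in $n_j$, and real analytic families correspond in both directions.
They extend to a homeomorphism from the $W^{1/2}$ version $\mathbb S(1)$ of the
leaf onto the Hilbert space $\{\sum(1+n_j)|\zeta_j|^2<\infty\}$.

{\rm (b)} $\omega=\frac i4\sum_jd\zeta_j\wedge d\bar\zeta_j$.

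{\rm (c)} Rotation by $\varphi$ multiplies $\zeta_j$ by $e^{-in_j\varphi}$, and
$e^y\in T_0$ multiplies it by $e^{-\beta_j(y)}$. If $g=n_-an_+$ is the Cartan
image of the loop, then
\[
\tau(g)=\prod_je^{-n_j|\zeta_j|^2},\qquad
\tr(y\log a)=-\frac12\sum_j\beta_j(y)|\zeta_j|^2\quad(y\in\fr t_0^{\mathbb C}).
\]
\end{theorem}

Thus the system is completely integrable, with global actions proportional to
$|\zeta_j|^2$ and angles $\arg\zeta_j$. It follows that exact stationary phase
holds on an increasing sequence of finite dimensional symplectic submanifolds
with dense union (Corollary~\ref{cor:integral}). Section~\ref{sec:sphere} writes
out the case $X=S^2$.

In Section~\ref{sec:lu} we return to Lu's coordinates. A short and independent
argument gives the following.

\begin{theorem}\label{thm:lu}
The conjecture of {\rm \cite[Section 5]{P}} is true. For $w$ in the affine Weyl
group, with standard representative $\mathbf w$, left translation by
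$\mathbf w^{-1}$ embeds the Poisson Lie leaf through $\mathbf w$, with the sign
of its form reversed, symplectically in the generic Evens--Lu leaf of the loop
group.
\end{theorem}

Several ingredients have precedents. For constant loops in $S(1)$, our
coordinates are the couplings of a multistate Landau--Zener problem, and $g$ is
its scattering matrix. The formula for $a$ then reduces to that of Brundobler and
Elser \cite{BE}, as extended to principal minors by Sinitsyn, Lin and Chernyak
\cite{SLC}. Boalch proved that the monodromy maps of finite dimensional irregular
connections are symplectic \cite{B1}, and the idea of linearizing a Poisson
structure by such a map is his \cite{B2}. In finite dimensions there are also
nonconstructive linearization theorems based on properness of the momentum map
\cite{KT}; these do not apply to a weak symplectic form. Finally, $\E$ is a
nonabelian ray transform along parabolas. We invert it by holomorphic integrating
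factors, a method developed for such transforms in \cite{N,PSU,BoP}. Here the
potential does not decay along the rays, which is the source of the correction
$R^{\Lambda}$.

\section{Loop groups}\label{sec:loops}

We regard a function on the circle as a function of either $\theta$ or
$z=e^{i\theta}$. For a matrix function $f=\sum f_nz^n$ put
\[
\|f\|^2=\sum|f_n|^2,\qquad
\langle f,f'\rangle=\frac1{2\pi}\int_0^{2\pi}\tr(ff')\,d\theta .
\]
Primes never denote derivatives. We write $\partial=d/d\theta$, and
$\partial^{-1}$ for its inverse on functions of mean zero. The space $W^{1/2}$ is
defined by $\sum(1+|n|)|f_n|^2<\infty$. \emph{Analytic} means real analytic. An
\emph{analytic family} of loops is jointly analytic in $\theta$ and in a
parameter $s$ which ranges over an open subset of some $\mathbb R^k$.

Let $P_+$ be the projection of $L^2(S^1,\mathbb C^N)$ onto the modes $n\ge0$, and
let $A(g)=P_+gP_+$. For $g\in W^{1/2}(S^1,U(N))$ and $A=A(g)$, the operators
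$1-A^*A$ and $1-AA^*$ are squares of moduli of Hankel operators, and
\begin{equation}\label{traces}
\Tr(1-A^*A)=\sum_{n>0}n|g_{-n}|^2,\qquad \Tr(1-AA^*)=\sum_{n>0}n|g_n|^2 .
\end{equation}
The two traces agree when $A$ is invertible. The function $\tau$ is continuous on
$W^{1/2}(S^1,U(N))$, and
\begin{equation}\label{logtau}
A^*A\ge\tau(g),\qquad -\log\tau(g)=\sum_{j\ge1}\frac1j\Tr(1-A^*A)^j .
\end{equation}
Smooth loops are dense in $W^{1/2}(S^1,U(N))$ \cite{BN}. So are analytic loops:
approximate a smooth loop by a trigonometric polynomial and take the unitary part
of its polar decomposition.

If $g$ is analytic, $A(g)$ is invertible exactly when $g=g_-ag_+$, where $a$ is
constant, $g_+^{\pm1}$ is holomorphic for $|z|\le1$, $g_-^{\pm1}$ is holomorphic
for $|z|\ge1$, and $g_+(0)=g_-(\infty)=1$ \cite[Chapter 8]{PS}. Applying
operators to the columns of the identity matrix, we have
\begin{equation}\label{factors}
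A(g)^{-1}1=g_+^{-1}a^{-1}=g^{-1}g_-,\qquad A(g)^{-*}1=g_-^{-*}a^{-*}.
\end{equation}
In particular the factors of an analytic family are analytic families. For
$g\in W^{1/2}$ we define $a(g)^{-1}$ to be the mean of $A(g)^{-1}1$. This makes
the definition of $\mathbb P$ precise.

Let $\mathcal P$ be the set of analytic loops in $\mathbb P$. For
$g\in\mathcal P$ we write
\[
g=\ell r,\qquad \ell=g_-a^{1/2},\qquad r=a^{1/2}g_+ .
\]
If $\delta$ is a derivative with respect to a parameter, put
\begin{equation}\label{variations}
v=\delta g\,g^{-1},\qquad \lambda=\delta\ell\,\ell^{-1},\qquad
\mu=r^{-1}\delta r,\qquad \xi=\tfrac i2(\lambda+\lambda^*).
\end{equation}
Since $v$ is skew-Hermitian,
\begin{equation}\label{vrel}
v=\lambda+g\mu g^{-1},\qquad \lambda+\lambda^*=-g(\mu+\mu^*)g^{-1}.
\end{equation}
The subscript ``rot'' will refer to the case $\delta=\partial$.

The next lemma is Widom's differential identity \cite{W}, in the form we need.

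\begin{lemma}\label{lem:widom}
Let $g=\ell r$ be unitary, where $\ell$ and $r$ are any analytic families with
$r^{\pm1}$ holomorphic in the disk and $\ell^{\pm1}$ holomorphic in its exterior,
including $\infty$. In the notation \eqref{variations},
$\delta\log\tau(g)=2\langle\xi_{\rm rot},v\rangle$.
\end{lemma}

\begin{proof}
We have $\delta\log\tau=\Tr(M+M^*)$, where $M=\delta A(g)\,A(g)^{-1}$. Put
$f=\ell\,\delta r\,r^{-1}=(v-\lambda)\ell$. From $A(g)=A(\ell)A(r)$ we get
\[
M=A(\lambda)+A(f)A(\ell^{-1})=A(v)-\big(A(f\ell^{-1})-A(f)A(\ell^{-1})\big).
\]
The first term is skew-adjoint. The term in parentheses is a product of two
Hankel operators, and its trace is
\[
\sum_{n>0}n\tr\big(f_n(\ell^{-1})_{-n}\big)=i\langle f,\partial(\ell^{-1})\rangle
=-i\langle v-\lambda,\lambda_{\rm rot}\rangle=-i\langle v,\lambda_{\rm rot}\rangle .
\]
Here we used that $\ell^{-1}$ and $\lambda$ have no positive modes, while
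$\lambda_{\rm rot}$ has only negative modes. As $iv$ is Hermitian,
$\Tr(M+M^*)=\langle iv,\lambda_{\rm rot}+\lambda_{\rm rot}^*\rangle$.
\end{proof}

\section{The Abel transform}\label{sec:abel}

Let $B\in L^2_0(\fr u(N))$ and $b=\partial^{-1}B$. Formula \eqref{Lambda} can be
written
\begin{equation}\label{Lambda2}
\Lambda=\tfrac12(Bb)_0=\tfrac14[B,b]_0 ,
\end{equation}
where the subscript denotes the mean. By Fubini's theorem, for almost every
$\theta$ the coefficient of \eqref{ode} is locally integrable in $t$. We will
often use the variable $x=\theta+t^2$. In the coordinates $(t,x)$, the derivative
in $t$ at fixed $\theta$ is
\[
V=\partial_t+2t\,\partial_x .
\]

\begin{lemma}\label{lem:jost}
{\rm (a)} Equation \eqref{ode} has unitary solutions $\psi_\pm(t,\theta)$ with
\[
\psi_\pm=\big(1+O(1/t)\big)|t|^\Lambda\qquad(t\to\pm\infty),
\]
uniformly in $\theta$ and for $\|B\|$ bounded. The limit \eqref{defE} exists and
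equals $\psi_+^{-1}\psi_-$.

{\rm (b)} If $B^{(k)}\to B$ weakly, then
$\psi_\pm^{(k)}(t,\cdot)\to\psi_\pm(t,\cdot)$ in $L^2(S^1)$ for every $t$. Hence
$\E(B^{(k)})\to\E(B)$ in $L^2$.

{\rm (c)} $\E$ takes analytic families to analytic families.
\end{lemma}

\begin{proof}
Put
\[
J(t,x)=1+\frac{b(x)}{2t}+\frac{c(x)}{t^2},\qquad
c=\tfrac12\partial^{-1}\big(\tfrac12Bb-\Lambda\big).
\]
The functions $b$ and $c$ are absolutely continuous and are bounded in terms of
$\|B\|$. In $VJ-BJ+J\Lambda/t$ the terms of order $1$ and $1/t$ cancel, and the
rest is $O((1+|B(x)|)t^{-2})$. For large $|t|$ substitute
$\psi=J(t,\theta+t^2)|t|^\Lambda\varphi$. Since $|t|^\Lambda$ is unitary,
$\varphi$ solves a linear equation whose coefficient obeys the same bound. Now
\[
\int_R^\infty|B(\theta+t^2)|\frac{dt}{t^2}
=\frac12\int_{R^2}^\infty|B(\theta+y)|\frac{dy}{y^{3/2}}=O(1/R).
\]
So at each end there is a solution $\varphi=1+O(1/t)$. This proves (a).

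For (b), note that $b^{(k)}\to b$ uniformly, so $\Lambda(B^{(k)})\to\Lambda$. Fix
$\theta$. On the two intervals $\epsilon\le|t|\le R$ the coefficients of
\eqref{ode} converge weakly in $L^2(dt)$. The propagators there are
equicontinuous, and any uniform limit solves the limiting equation, so they
converge. The propagator over a subinterval of $[-\epsilon,\epsilon]$ differs
from $1$ by at most $\int_{-\epsilon}^\epsilon|B^{(k)}(\theta+t^2)|\,dt$, a
function of $\theta$ whose norm is at most $2\epsilon\|B^{(k)}\|$. The region
$|t|>R$ is controlled uniformly by (a). Letting $\epsilon\to0$ and $R\to\infty$
gives (b).

For (c), let $(\theta,s)$ be complex and close to real. Then
$|t|^{\pm\Lambda}=O(|t|^{1/4})$, so the coefficient in the equation for $\varphi$
is $O(|t|^{-3/2})$. Thus $\psi_\pm$ is holomorphic in $(\theta,s)$.
\end{proof}

By \eqref{Lambda2}, the definition of $\E$ makes sense in any compact Lie group.
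So $\E$ takes $\fr k$-valued functions to $K$-valued loops, and it commutes with
homomorphisms of compact Lie groups. It also commutes with rotations. Put
$u_B(\theta)=\psi_+(0,\theta)^{-1}$. Reversing $t$ replaces $B$ by $-B$ and does
not change $\Lambda$, so
\begin{equation}\label{half}
\E(B)=u_B\,u_{-B}^{-1},\qquad \E(-B)=\E(B)^{-1}.
\end{equation}
This is the symmetry which a product over roots lacks.

To compare two potentials $B$ and $\tilde B$ we use
\begin{equation}\label{Z}
Z(t,x)=(\psi_+\tilde\psi_+^{-1})(t,x-t^2).
\end{equation}

\begin{lemma}\label{lem:constant}
If $\Lambda$, $\tilde\Lambda$ are skew-Hermitian and
$t^\Lambda t^{-\tilde\Lambda}$ has a limit as $t\to\infty$, then
$\Lambda=\tilde\Lambda$. If $Z$ is almost everywhere equal to a function of $x$
alone, then $B=\tilde B$.
\end{lemma}

\begin{proof}
The function $t^\Lambda t^{-\tilde\Lambda}$ is almost periodic in $\log t$, so it
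is constant if it converges. Since $Z=t^\Lambda t^{-\tilde\Lambda}+O(1/t)$, the
second hypothesis gives $Z=1$. Thus $\psi_+=\tilde\psi_+$, and $B=\tilde B$.
\end{proof}

\begin{proposition}\label{prop:unique}
Let $B$ and $\tilde B$ be analytic, and suppose $\E(\tilde B)=\E(B)k$ with $k$
constant. Then $B=\tilde B$ and $k=1$.
\end{proposition}

\begin{proof}
We have $VZ=BZ-Z\tilde B=-iM(x)Z$, where $M(x)$ is a Hermitian operator on the
space of matrices and has mean zero. The hypothesis gives
$\psi_+\tilde\psi_+^{-1}=\psi_-k\tilde\psi_-^{-1}$. By Lemma~\ref{lem:jost}(a),
applied at both ends, $Z$ is the sum of an element of $L^2(\mathbb R\times S^1)$
and a smooth function of $t$ whose derivative is in $L^2$. So the Fourier
transform $f(\kappa,x)=\int e^{-i\kappa t}Z\,dt$ is square integrable on
$|\kappa|>\epsilon$ for each $\epsilon>0$. It satisfies
\begin{equation}\label{kappa}
2\partial_\kappa\partial_xf+(\kappa+M)f=0 .
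\end{equation}

Write $f=f_0+f^\circ$, where $f_0$ is the mean in $x$. For $\kappa\ne0$, equation
\eqref{kappa} says
\[
f_0=-\kappa^{-1}(Mf^\circ)_0,\qquad
\partial_\kappa f^\circ=-\tfrac12\partial_x^{-1}\big((\kappa+M)f\big).
\]
This is a linear differential equation for $f^\circ$ in $L^2(S^1)$, whose
coefficient is a bounded operator depending smoothly on $\kappa$. Hence on each
of the half-lines $\pm\kappa>0$, the vector $f(\kappa,\cdot)$ is smooth in
$\kappa$ and is either identically zero or never zero. Also $\partial_\kappa f$
has one $x$-derivative in $L^2$.

Let $e(\kappa)=((\kappa+M)f,f)$, using the Hermitian inner product of $L^2(S^1)$.
By \eqref{kappa},
\[
\frac{de}{d\kappa}=\|f\|^2-4\re(\partial_x\partial_\kappa f,\partial_\kappa f)=\|f\|^2 .
\]
Fix $\kappa_0>\sup_x\|M(x)\|$, and suppose that $f\ne0$ on one of the half-lines.
On its part $|\kappa|\ge\kappa_0$, $e$ has the sign of $\kappa$. Since $e$ is
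increasing, $|e|$ is bounded below there by some $e_0>0$. Then
$\|f\|^2\ge e_0/(2|\kappa|)$, contrary to square integrability.

Thus $f$ is supported at $\kappa=0$. Since $Z$ is bounded, it does not depend on
$t$, and Lemma~\ref{lem:constant} applies.
\end{proof}

\section{Analytic loops}\label{sec:analytic}

We now invert $\E$. The inverse is obtained from the spectral factorization, on
the $t$-line, of the positive matrix function $W(x-t^2)$, where
\[
W=\ell^*\ell=(rr^*)^{-1}.
\]
The proof combines the Wiener--Masani factorization \cite{WM} with a local
construction at $t=\infty$ in the manner of Sibuya \cite{Si}. We give the details
because we need control of parameters.

\begin{proposition}\label{prop:inverse}
Every analytic family $g$ in $\mathcal P$ equals $\E(B)$ for an analytic family
$B$ in $L^2_0(\fr u(N))$. Moreover $a(g)=e^{-i\pi\Lambda(B)}$.
\end{proposition}

\begin{proof}
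By Proposition~\ref{prop:unique} we may work near one value $s_0$ of the
parameter. Define the skew-Hermitian matrix $\Lambda$ by
$a(g)=e^{-i\pi\Lambda}$. We continue $\ell$, $r$, $W$ and $\Lambda$
holomorphically, and let $(x,s)$ range over a complex neighborhood of
$(\mathbb R/2\pi\mathbb Z)\times\{s_0\}$, which we shrink as needed. The
subscripts $\uparrow$, $\downarrow$ refer to the upper and lower $t$-half-planes
and to boundary values from them.

\smallskip
\emph{Step 1: a solution near infinity.} Put $z=e^{i(x-t^2)}$, so that $Vz=0$.
For real $x$ we have $|z|=e^{\im t^2}$, which exceeds $1$ in the first quadrant
and is less than $1$ in the second. Let $\chi$ be a smooth function of $\arg t$
with values in $[0,1]$, equal to $1$ within angle $\pi/8$ of the real axis and to
$0$ within angle $\pi/8$ of the imaginary axis. For $|t|\ge1$ define, with
principal branches,
\begin{equation}\label{Q}
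Q_\uparrow=
\begin{cases}
t^\Lambda\,\ell(z/\chi),&0\le\arg t\le\pi/2,\\
(-t)^\Lambda\,r(\chi z)^{-1},&\pi/2\le\arg t\le\pi,
\end{cases}
\qquad Q_\downarrow(t,x,s)=Q_\uparrow(\bar t,\bar x,\bar s)^{-*}.
\end{equation}
Since $\ell(\infty)=r(0)=e^{-i\pi\Lambda/2}$, both expressions for $Q_\uparrow$
equal $(-it)^\Lambda$ near the imaginary axis. On the real axis
\[
Q_\uparrow=Q_\downarrow\,W(x-t^2).
\]
We have $Q^{\pm1}=O(|t|^{1/4})$. Where $\chi$ is not locally constant,
$|\im t^2|\ge|t|^2/\sqrt2$. Hence, off the real axis,
\begin{equation}\label{Qest}
\partial_{\bar t}Q\,Q^{-1}=O\big(e^{-|t|^2/2}\big),\qquad
VQ\,Q^{-1}=\Lambda/t+O\big(e^{-|t|^2/2}\big).
\end{equation}
The first function vanishes near the real axis, and its derivatives obey the same
bound.

Let $w$ be $\partial_{\bar t}Q\,Q^{-1}$ times a smooth cutoff which vanishes for
$|t|\le R_0$ and equals $1$ for $|t|\ge2R_0$. For large $R_0$ the equation
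\[
E(t)=1-\frac1\pi\int_{\mathbb C}\frac{E(t')w(t')}{t-t'}\,d^2t'
\]
is solved by a uniformly convergent Neumann series. The solution is invertible
and holomorphic in $(x,s)$. It satisfies $E=1+E_1/t+O(t^{-2})$ uniformly, and
$\partial_{\bar t}E=-Ew$. The form $w\,d\bar t$ is smooth on the Riemann sphere,
so $E$ is smooth there by elliptic regularity. In particular
$\partial_tE=O(t^{-2})$. The product $EQ$ is holomorphic for $|t|>2R_0$, off the
real axis.

\smallskip
\emph{Step 2: a global solution.} Let $H^p_\uparrow$ and $H^p_\downarrow$ be the
Hardy spaces of the half-planes, transported from the disk by the Cayley map, so
that $H^2_\uparrow\subset L^2(dt/(1+t^2))$. The symbol $t\mapsto W(x-t^2)$ depends
holomorphically on $(x,s)$ in the $L^\infty$ norm, and its Hermitian part is
uniformly positive. Its Toeplitz operator on $H^2_\uparrow$ is therefore
invertible. Applying the inverse to the identity matrix gives
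\[
\Phi_\uparrow\in H^2_\uparrow,\qquad
\Phi_\downarrow=W(x-t^2)\Phi_\uparrow\in H^2_\downarrow,
\]
both holomorphic in $(x,s)$. By Morera's theorem each continues holomorphically
across the real axis.

For real $(x,s)$, the function $\Phi_\downarrow(\bar t)^*\Phi_\uparrow(t)$ lies
in $H^1_\uparrow$ and has Hermitian boundary values
$\Phi_\uparrow^*W\Phi_\uparrow$. So it is a constant $\Gamma$. This constant is
positive definite, because no nonzero constant vector is annihilated identically
by $\Phi_\uparrow$. Thus $\Phi$ is invertible at every point.

\smallskip
\emph{Step 3: normalization.} The function $G=EQ\Phi$ has no jump on the real
axis, so it is holomorphic for $|t|>2R_0$. The Hardy space bound
$\Phi=O(|t|\,|\im t|^{-1/2})$ shows that the mean of $|G|$ over $|t|=R$ is
$O(R^{3/4})$. Hence $G$ is holomorphic at $\infty$. For real $(x,s)$, letting
$t\to\infty$ along the real axis gives $G(\infty)^*G(\infty)=\Gamma$, so
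$G(\infty)$ is invertible. Put $F=G(\infty)\Phi^{-1}$. For large $|t|$,
\begin{equation}\label{F}
F=YQ,\qquad Y=G(\infty)G^{-1}E=1+\frac{Y_1(x,s)}t+O(t^{-2}).
\end{equation}
The expansion is uniform in complex $(x,s)$, so it may be differentiated in these
variables. Also $\partial_tY=O(t^{-2})$.

From now on $(x,s)$ is real. Then
\begin{equation}\label{Fprops}
F_\uparrow^*F_\uparrow=W(x-t^2)\ \text{ on }\mathbb R,\qquad
F_\downarrow(t)=F_\uparrow(\bar t)^{-*},\qquad F_\uparrow^{\pm1}\in H^2_\uparrow .
\end{equation}

\smallskip
\emph{Step 4: the potential.} The jump $W(x-t^2)$ is annihilated by $V$, so
$VF\,F^{-1}$ is an entire function of $t$. By \eqref{Qest} and \eqref{F} it tends
to $2\partial_xY_1$ at infinity. Therefore
\begin{equation}\label{VF}
VF=B(x)F,\qquad B=2\partial_xY_1 .
\end{equation}
The family $B$ is analytic and has mean zero. Applying $V$ to the first equation
in \eqref{Fprops} shows that $B$ is skew-Hermitian.

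For real $t$, the function $F_\uparrow(t,\theta+t^2)$ solves \eqref{ode}. By
\eqref{Q} and \eqref{F} it equals $(1+O(1/t))t^\Lambda\ell(\theta)$ as
$t\to+\infty$, and $(1+O(1/t))|t|^\Lambda r(\theta)^{-1}$ as $t\to-\infty$.
Comparison with $\psi_+$ shows that $t^{-\Lambda(B)}t^\Lambda$ converges. By
Lemma~\ref{lem:constant}, $\Lambda(B)=\Lambda$. Hence
\begin{equation}\label{Fpsi}
F_\uparrow(t,\theta+t^2)=\psi_+(t,\theta)\ell(\theta)=\psi_-(t,\theta)r(\theta)^{-1},
\end{equation}
and $\E(B)=\ell r=g$.
\end{proof}

To summarize, $F_\uparrow(\cdot,x)$ is the outer factor of $W(x-t^2)$ normalized
by $F_\uparrow(iy,x)y^{-\Lambda}\to1$, and
\begin{equation}\label{inversion}
B(x)=2i\,\frac d{dx}\lim_{y\to+\infty}y\big(F_\uparrow(iy,x)y^{-\Lambda}-1\big).
\end{equation}

The next identity will give both the determinant formula and the symplectic form.

\begin{proposition}\label{prop:key}
Let $g=\E(B)$ be an analytic family in $\mathcal P$. Let $\delta$, $\delta'$ be
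parameter derivatives at a point, such that $\delta\Lambda$ and $\delta'\Lambda$
commute with $\Lambda$. In the notation \eqref{variations}, with primes referring
to $\delta'$,
\[
\langle\xi,v'\rangle=\frac\pi2\langle\partial^{-1}\delta B,\delta'B\rangle .
\]
\end{proposition}

\begin{proof}
Put $\alpha=\delta F\,F^{-1}$ and $\alpha'=\delta'F\,F^{-1}$. By \eqref{VF},
$V\alpha=[B,\alpha]+\delta B$, and likewise for $\alpha'$. For real $t$ put
$\beta=\alpha_\uparrow-\alpha_\downarrow=\alpha_\uparrow+\alpha_\uparrow^*$. Then
$V\beta=[B,\beta]$. Taking pairings in $x$ at fixed $t$, we find
$\frac d{dt}\langle\beta,\alpha'_\uparrow\rangle=\langle\beta,\delta'B\rangle$. So
by Cauchy's theorem in the two half-disks,
\begin{equation}\label{stokes}
\langle\beta,\alpha'_\uparrow\rangle\Big|_{t=-R}^{t=R}
=-\oint_{|t|=R}\langle\alpha,\delta'B\rangle\,dt .
\end{equation}
We evaluate both sides as $R\to\infty$. The commutation hypothesis gives
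\[
\delta(t^\Lambda)t^{-\Lambda}=\delta\Lambda\log t,\qquad
\lambda_0=\mu_0=-\tfrac{i\pi}2\delta\Lambda .
\]

By \eqref{Q} and \eqref{F}, up to errors $O(R^{-1}\log R)$,
\[
\alpha_\uparrow(R)=\Ad(R^\Lambda)(\delta\Lambda\log R+\lambda),\qquad
\alpha_\uparrow(-R)=\Ad(R^\Lambda)(\delta\Lambda\log R-\mu),
\]
where $\lambda$ and $\mu$ are evaluated at $x-R^2$. The logarithms cancel in
$\beta$. So the left side of \eqref{stokes} is
\[
\langle\lambda+\lambda^*,\lambda'\rangle-\langle\mu+\mu^*,\mu'\rangle
-2\pi i\tr(\delta\Lambda\,\delta'\Lambda)\log R+o(1).
\]
By \eqref{vrel} the first two terms combine to
$\langle\lambda+\lambda^*,v'\rangle$.

For the right side, let $L(t)=\log(\mp it)$ when $\pm\im t>0$. From \eqref{Q}, in
all four quadrants
$\delta Q\,Q^{-1}=L\,\delta\Lambda+O(e^{-|\im t^2|})$. Hence on $|t|=R$
\[
\alpha=L\,\delta\Lambda+\frac{\delta Y_1+L\,[Y_1,\delta\Lambda]}t
+O\big(R^{-2}\log R+e^{-|\im t^2|}\big).
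\]
The error contributes $O(R^{-1}\log R)$ to the integral. The first term is
constant in $x$, so it pairs to zero with $\delta'B$. Up to a constant $Y_1$
equals $b/2$. Differentiating \eqref{Lambda2} and integrating by parts gives
$\delta'\Lambda=[\delta'B,Y_1]_0$, and therefore
$\langle[Y_1,\delta\Lambda],\delta'B\rangle=\tr(\delta\Lambda\,\delta'\Lambda)$.
Finally $\oint L\,dt/t=2\pi i\log R$. So the right side of \eqref{stokes} is
\[
-\pi i\langle\partial^{-1}\delta B,\delta'B\rangle
-2\pi i\tr(\delta\Lambda\,\delta'\Lambda)\log R+o(1).
\]
The logarithmic terms on the two sides agree. Multiplying the remaining terms by
$i/2$ gives the result.
\end{proof}

\begin{proposition}\label{prop:analytic}
$\E$ maps the analytic elements of $L^2_0(\fr u(N))$ bijectively onto
$\mathcal P$, and \eqref{plancherel} holds for them.
\end{proposition}

\begin{proof}
Let $B$ be analytic and put $g_s=\E(sB)$. Suppose $A(g_s)$ is invertible. By polar
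decomposition of $a(g_s)$, there is a constant unitary $k$ with
$g_sk\in\mathcal P$. Propositions~\ref{prop:inverse} and~\ref{prop:unique} then
give $k=1$. So $g_s\in\mathcal P$ and $a(g_s)=e^{-i\pi\Lambda(sB)}$, which is the
second formula in \eqref{plancherel}.

Let $[0,s_0)$ be the maximal interval on which $A(g_s)$ is invertible. On it,
apply Proposition~\ref{prop:key} with $\delta$ the rotation and $\delta'=d/ds$.
This is allowed, since $\Lambda$ is rotation invariant and
$\Lambda(sB)=s^2\Lambda(B)$. With Lemma~\ref{lem:widom} we obtain
\[
\frac d{ds}\log\tau(g_s)=\pi\langle sB,B\rangle=-\pi s\|B\|^2 .
\]
Thus $\tau(g_s)=\exp(-\frac\pi2s^2\|B\|^2)$. If $s_0$ were finite, then
$\tau(g_{s_0})>0$, so $A(g_{s_0})$ would be injective. It is Fredholm of index
zero, since $g_{s_0}$ is homotopic to $1$. It would therefore be invertible,
contradicting maximality. So $s_0=\infty$.

This shows that $\E(B)\in\mathcal P$ and proves \eqref{plancherel}. Bijectivity
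follows from Propositions~\ref{prop:unique} and~\ref{prop:inverse}.
\end{proof}

\section{The critical exponent}\label{sec:critical}

We now prove Theorem~\ref{thm:abel}. The determinant formula is obtained from two
opposite semicontinuity estimates, a device familiar from sum rules in spectral
theory \cite{KS}. In the first four steps $K=U(N)$.

We use the following observation. Suppose that unitary loops $g^{(k)}$ converge
to $g$ in $L^2$. Then $A(g^{(k)})$ and its adjoint converge strongly. By Fatou's
lemma, each term of the series \eqref{logtau} is lower semicontinuous under this
convergence. If in addition the operators $A(g^{(k)})$ have uniformly bounded
inverses, then $A(g)$ is invertible, and the inverses and their adjoints converge
strongly.

\smallskip
\emph{Step 1: the image lies in $\mathbb P$.} Let $B\in L^2_0$, let $B^{(k)}$ be
its Fourier partial sums, and put $g^{(k)}=\E(B^{(k)})$. Then
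$g^{(k)}\to g=\E(B)$ in $L^2$. By Proposition~\ref{prop:analytic},
$\tau(g^{(k)})$ is bounded away from zero. By \eqref{traces} and \eqref{logtau},
the loops $g^{(k)}$ are bounded in $W^{1/2}$ and the operators $A(g^{(k)})^{-1}$
are uniformly bounded. Hence
\begin{equation}\label{oneside}
g\in\mathbb P,\qquad a(g)=e^{-i\pi\Lambda(B)},\qquad
-\log\tau(g)\le\tfrac\pi2\|B\|^2 .
\end{equation}

\smallskip
\emph{Step 2: injectivity.} By \eqref{factors}, the loops $(\ell^{(k)})^{\pm1}$
converge in $L^2$ to mutually inverse functions $\ell^{\pm1}$, which depend only
on $g$. Define $F(t,x)=(\psi_+\ell)(t,x-t^2)$ for real $t$. By \eqref{Fpsi} and
Lemma~\ref{lem:jost}(b),
\[
(F_\uparrow^{(k)})^{\pm1}\to F^{\pm1}\quad\text{in }L^2\big(dx\,dt/(1+t^2)\big).
\]
So \eqref{Fprops} gives $F(\cdot,x)^{\pm1}\in H^2_\uparrow$ for almost every $x$.

Suppose that also $\E(\tilde B)=g$. The unitary function \eqref{Z} is
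$Z=F\tilde F^{-1}$, and $Z^*=\tilde FF^{-1}$. For almost every $x$ both belong to
$H^1_\uparrow$, so $Z$ is constant in $t$. By Lemma~\ref{lem:constant},
$B=\tilde B$.

\smallskip
\emph{Step 3: surjectivity and the determinant.} Let $g\in\mathbb P$, and choose
analytic loops $g^{(k)}\to g$ in $W^{1/2}$. Both $\tau(g^{(k)})$ and
$\tau((g^{(k)})^{-1})$ have positive limits. By \eqref{logtau}, the operators
$A(g^{(k)})$ are eventually invertible with uniformly bounded inverses. Hence
$a(g^{(k)})\to a(g)$. After multiplying on the right by constant unitaries which
tend to $1$, we may assume that $g^{(k)}\in\mathcal P$.

Then $g^{(k)}=\E(B^{(k)})$ with $\frac\pi2\|B^{(k)}\|^2\to-\log\tau(g)$. A weak
limit point $B$ of this sequence satisfies $\E(B)=g$ by
Lemma~\ref{lem:jost}(b), and $\frac\pi2\|B\|^2\le-\log\tau(g)$. So equality holds
in \eqref{oneside} for this $B$. By Steps 1 and 2, every $B$ arises in this way.

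\smallskip
\emph{Step 4: continuity.} Let $g^{(k)}=\E(B^{(k)})$ and $g=\E(B)$ be arbitrary.
If $g^{(k)}\to g$ in $W^{1/2}$, then $\|B^{(k)}\|\to\|B\|$, and $B$ is the only
weak limit point of $B^{(k)}$. So $B^{(k)}\to B$.

Conversely, let $B^{(k)}\to B$. Then $g^{(k)}\to g$ in $L^2$ and
$\tau(g^{(k)})\to\tau(g)$. The first term of the series \eqref{logtau} and the sum
of the other terms are both lower semicontinuous, so each must converge. By
\eqref{traces}, the $W^{1/2}$ norm of $g^{(k)}$ tends to that of $g$. Hence
$g^{(k)}\to g$ in $W^{1/2}$.

\smallskip
\emph{Step 5: subgroups.} Suppose that $g=\E(B)$ takes values in $K$. There is a
finite dimensional unitary representation of $U(N)$ with a unit vector $e$ whose
stabilizer is $K$ \cite{M}. Add a trivial summand with unit vector $e'$, and call
the resulting representation $\sigma$. The unitary involution which exchanges $e$
and $e'$ and fixes their orthogonal complement commutes with
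$\sigma(g)=\E(d\sigma(B))$. By injectivity and equivariance of $\E$, it commutes
with $d\sigma(B)$. Since $d\sigma(B)e'=0$, we get $d\sigma(B)e=0$. Thus $B$ takes
values in $\fr k$.

The statement about analytic loops follows from Proposition~\ref{prop:analytic}
and Step 2. This proves Theorem~\ref{thm:abel}. \qed

\section{Symmetric spaces}\label{sec:symmetric}

We return to $X=U/K$, with $U\subset U(N)$ as in the Introduction. Let $G$ be the
complexification of $U$, and let
$\fr g=\dot{\fr n}^-\oplus\fr h\oplus\dot{\fr n}^+$ be the $\Theta$-stable
triangular decomposition, with $(\dot{\fr n}^+)^*=\dot{\fr n}^-$. Write
$\fr u=\fr k\oplus i\fr p$, $\fr t=\fr h\cap\fr u$, $\fr t_0=\fr t\cap\fr k$ and
$\fr h_{\mathbb R}=i\fr t$. The algebra of analytic loops decomposes as
$L\fr g=\fr n^-\oplus\fr h\oplus\fr n^+$. Here $\fr n^+$ consists of the loops
which are holomorphic in the disk and have value in $\dot{\fr n}^+$ at $0$, and
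$\fr n^-=(\fr n^+)^*$. Let $N^\pm$ be the corresponding groups. The Hilbert
transform $\HH$ equals $\pm i$ on $\fr n^\pm$ and $0$ on $\fr h$.

We recall the Evens--Lu structures from \cite{C,CP,P}. Covectors are represented
by vectors through $\langle\cdot,\cdot\rangle$. On $LU$, in the right
trivialization,
\[
\Pi_g=\HH+\Ad(g)\HH\Ad(g)^{-1}.
\]
On $LX$, with the tangent space at $uK$ identified with $L(i\fr p)$ through $u$,
\[
\Pi^X_u=\tfrac12(1-\Theta)\Ad(u)^{-1}\HH\Ad(u).
\]
The form on a leaf of a Poisson structure $\Pi$ takes the value
$\langle\Pi\xi,\xi'\rangle$ on the pair $(\Pi\xi,\Pi\xi')$. The leaves through the
basepoints are
\[
S_U=LU\cap N^-\exp(\fr h_{\mathbb R})N^+,\qquad
S(1)=\{\gamma\in LX:\phi(\gamma)\in S_U\}.
\]
We denote their forms by $\omega_U$ and $\omega$.

In \cite{P} the leaf $S(1)$ is described as the set of $uK$ such that
$\ell^{-1}u$ is a loop in the real form $\{g_0:g_0\Theta(g_0)^*=1\}$ for some
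$\ell\in N^-\exp\fr h_{\mathbb R}$. That condition reads
$\phi(uK)=\ell\Theta(\ell)^*$, so the two descriptions agree by uniqueness of
triangular factorization. We omit the central extension used in \cite{P}, since
the leaves project injectively. The function $\tau$ records the extra component
of the momentum map.

\subsection*{The principal gradation}

Let $\rho\in i\fr t_0$ be half the sum of the positive coroots, and let $h$ be the
Coxeter number of a simple factor of $\fr g$. Then $0<|\alpha(\rho)|<h$ for every
root $\alpha$. Define
\[
(\iota f)(z)=z^\rho f(z^h)z^{-\rho}.
\]
This is single valued because $e^{2\pi i\rho}$ is central. It identifies loops in
$\fr g$ or $G$ with \emph{twisted} loops, by which we mean those satisfying
$f(e^{2\pi i/h}z)=\Ad(e^{2\pi i\rho/h})f(z)$. It commutes with $\Theta$ and
preserves $\langle\cdot,\cdot\rangle$, analyticity and the $W^{1/2}$ topology.

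If $x$ has weight $\alpha$, then $\iota(xz^n)=xz^{hn+\alpha(\rho)}$. So $\iota$
carries $\fr n^-$, $\fr h$ and $\fr n^+$ onto the twisted loops with only
negative, zero and positive modes, respectively. Using exponential coordinates
near $z=0$, we see that $\iota N^+$ consists of the twisted $G$-valued loops which
are holomorphic in the disk and equal $1$ at $0$. The same holds for $N^-$ at
$\infty$.

\begin{lemma}\label{lem:group}
The equation $\iota g=\E(B)$ defines a bijection between the loops $g\in S_U$ and
the twisted analytic $B\in L^2_0(\fr u)$. Under this bijection
\begin{equation}\label{omegaU}
\omega_U(v,v')=\frac\pi2\langle\delta B,\partial^{-1}\delta'B\rangle .
\end{equation}
\end{lemma}

\begin{proof}
If $g=n_-an_+\in S_U$, then $(\iota n_-)a(\iota n_+)$ is the Birkhoff
factorization of $\iota g$. So $\iota g=\E(B)$ for an analytic
$B\in L^2_0(\fr u)$. By injectivity and equivariance of $\E$, $B$ is twisted.

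Conversely, let $B$ be twisted and analytic. Then $\E(B)=g_-ag_+$ is twisted, and
by uniqueness so are its factors. Also $\Lambda$ is fixed by
$\Ad(e^{2\pi i\rho/h})$, so $\Lambda\in\fr t$ and $a\in\exp\fr h_{\mathbb R}$. By
Chevalley's theorem, the semisimple group $G$ is the stabilizer of a vector $e$ in
a rational representation of $GL(N,\mathbb C)$. The function $ag_+e=g_-^{-1}e$ is
holomorphic on the sphere, so it equals $e$. Thus $g_\pm$ take values in $G$, and
$\E(B)\in\iota S_U$.

For $g\in S_U$ put $\ell=n_-a^{1/2}$ and $r=a^{1/2}n_+$, and use the notation
\eqref{variations}. Then $\lambda\in\fr n^-+\fr h_{\mathbb R}$ and
$\mu\in\fr h_{\mathbb R}+\fr n^+$. With \eqref{vrel} this gives
\[
\HH\xi=\tfrac12(\lambda-\lambda^*),\qquad
\HH\Ad(g)^{-1}\xi=\tfrac12(\mu-\mu^*).
\]
Therefore
\begin{equation}\label{Pixi}
\Pi_g\xi=v,\qquad \omega_U(v,v')=-\langle\xi,v'\rangle .
\end{equation}
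Now apply $\iota$ and Proposition~\ref{prop:key}. Its hypothesis holds because
$\Lambda$ always lies in $\fr t$.
\end{proof}

Define $\mathbb S(1)$ to be the set of $\gamma\in W^{1/2}(S^1,X)$ with
$\iota\phi(\gamma)\in\mathbb P$. For such a loop, $a$ means
$a(\iota\phi(\gamma))$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{half}, $\Theta(\E(B))^{-1}=\E(-\Theta B)$. So if $\E(B)$ takes values in
$\phi(X)$, then $\Theta B=-B$. Conversely, if $\Theta B=-B$, then
$\E(B)=u_B\Theta(u_B)^{-1}=\phi(u_BK)$.

Put $d_j=hn_j+\beta_j(\rho)$, a positive integer. The twisted elements of
$L^2_0(\fr u)$ with $\Theta B=-B$ are exactly the sums
\begin{equation}\label{coords}
B=\sum_j\sqrt{d_j/\pi}\,\big(\zeta_jx_j^*z^{-d_j}-\bar\zeta_jx_jz^{d_j}\big),
\qquad\sum_jd_j|\zeta_j|^2<\infty .
\end{equation}
The loop with coordinates $(\zeta_j)$ is by definition
$\gamma=(\iota^{-1}u_B)K$, and its Cartan image is $g=\iota^{-1}\E(B)$. Part (a)
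follows from Theorem~\ref{thm:abel} and Lemma~\ref{lem:group}, together with
Lemma~\ref{lem:jost}(c) and Proposition~\ref{prop:inverse} for families.

Substituting \eqref{coords} in \eqref{omegaU} gives
$\phi^*\omega_U=\frac i2\sum d\zeta_j\wedge d\bar\zeta_j$. For (b) it remains to
show that $\phi^*\omega_U=2\omega$. Let $g=u\Theta(u)^{-1}$. The Cartan embedding
sends a tangent vector $y\in L(i\fr p)$ to $v=2\Ad(u)y$. Along $S(1)$ we have
$\Theta\ell=r^*$, so $\Theta\lambda=\mu^*$. By \eqref{vrel},
$\Theta\xi=-\Ad(g)^{-1}\xi$. This says that $\xi=\Ad(u)\eta$ with
$\eta\in L(i\fr p)$. Since $\Theta$ commutes with $\HH$,
\[
v=\Pi_g\xi=\HH\xi-\Ad(g)\Theta\HH\xi=2\Ad(u)\Pi^X_u\eta .
\]
Thus $y=\Pi^X_u\eta$, and
$\omega_U(v,v')=-\langle\xi,v'\rangle=-2\langle\eta,y'\rangle=2\omega(y,y')$.

Under $\iota$, rotation by $\varphi$ becomes rotation by $\varphi/h$ followed by
$\Ad(e^{-i\varphi\rho/h})$. Both commute with $\E$, as does conjugation by $T_0$.
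This gives the linear action in (c). By Lemma~\ref{lem:widom} and \eqref{Pixi},
\[
\delta\log\tau(g)=-2\omega_U(v_{\rm rot},v)=-\delta\sum_jn_j|\zeta_j|^2 .
\]
Integrating along a ray gives the formula for $\tau$ on $S(1)$, and continuity
extends it to $\mathbb S(1)$. The formula for $a$ follows from \eqref{plancherel},
because
\[
\tr\big(y[B_d,B_d^*]\big)=\tr\big([y,B_d]B_d^*\big)
=\frac d\pi\sum_{j:\,d_j=d}\beta_j(y)|\zeta_j|^2 .\qedhere
\]
\end{proof}

By \cite[Section 3]{P}, the Hamiltonian system on the loop space of the noncompact
dual of $X$ is isomorphic to $S(1)$. So the same coordinates solve that system.

Let $S^{(n)}\subset S(1)$ be defined by $\zeta_j=0$ for $d_j>n$. These are finite
dimensional symplectic submanifolds, invariant under rotations and $T_0$, and
their union is dense in $\mathbb S(1)$. On them, integrals of exponentials of the
momentum map are Gaussian, and we obtain the following.

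\begin{corollary}\label{cor:integral}
For $p\in\mathbb C$ and $y\in\fr t_0^{\mathbb C}$, with respect to the Liouville
measure of $\omega$,
\[
\int_{S^{(n)}}\det\big(A(g)^*A(g)\big)^p\,e^{2\tr(y\log a)}
=\prod_{j:\,d_j\le n}\frac{\pi/2}{pn_j+\beta_j(y)} .
\]
The integral converges absolutely if and only if every denominator has positive
real part.
\end{corollary}

These are the partial products of the formal Duistermaat--Heckman formula which
motivated \cite{P}. We do not address here the relation between their normalized
limit and invariant measures on completions of $LX$.

\section{The $S^2$ case}\label{sec:sphere}

Take $U=SU(2)$, and let $\Theta$ be conjugation by ${\rm diag}(1,-1)$. Then $h=2$,
and \eqref{coords} takes the form
\[
B=\begin{pmatrix}0&-\bar q\\ q&0\end{pmatrix},\qquad
q=\sum_{m\in\mathbb Z}q_mz^{2m-1}.
\]
Equation \eqref{ode} describes a sphere rolling along a plane curve whose velocity
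is proportional to $q(\theta+t^2)$. Write $a={\rm diag}(a_1,a_1^{-1})$.
Theorem~\ref{thm:main} gives
\[
\omega=-\frac{i\pi}4\sum_m\frac{dq_m\wedge d\bar q_m}{2m-1},\qquad
\log\tau(g)=-\pi\sum_m\frac{m|q_m|^2}{2m-1},\qquad
\log a_1=\frac\pi2\sum_m\frac{|q_m|^2}{2m-1}.
\]

Suppose that only $q_0$ is nonzero. Then the curve is a Cornu spiral, the loop is
constant, and $a_1^2=e^{-\pi|q_0|^2}$ is the Landau--Zener formula. In the disk
coordinate $Z$ of \cite[Section 4]{P} one has $a_1=(1-|Z|^2)/(1+|Z|^2)$. Our form
then becomes $i(1-|Z|^4)^{-1}dZ\wedge d\bar Z$, in agreement with the calculation
made there.

\section{Lu's coordinates in the type II case}\label{sec:lu}

In this section $U$ is simple and is itself the symmetric space. Its Evens--Lu
structure is $\Pi$, with generic leaf $(S_U,\omega_U)$. The Poisson Lie structure
on $LU$ is
\[
\pi_g=\HH-\Ad(g)\HH\Ad(g)^{-1}.
\]

Let $w$ be an element of the affine Weyl group. Let $\mathbf w=r_n\cdots r_1$
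represent a reduced expression, where
$r_j=i_{\gamma_j}\left(\begin{smallmatrix}0&i\\i&0\end{smallmatrix}\right)$ and
$i_{\gamma_j}$ is the root homomorphism of a simple affine root $\gamma_j$. Put
$\mathbf w_j=r_j\cdots r_1$. Let $M_w$ be the set of products
\[
\mathbf w_{n-1}^{-1}i_{\gamma_n}(k(\eta_n))\mathbf w_{n-1}\cdots
\mathbf w_1^{-1}i_{\gamma_2}(k(\eta_2))\mathbf w_1\,i_{\gamma_1}(k(\eta_1)),
\qquad
k(\eta)=\frac1{\sqrt{1+|\eta|^2}}\begin{pmatrix}1&-\bar\eta\\ \eta&1\end{pmatrix},
\]
with $\eta_j\in\mathbb C$. We use the following facts from \cite[Section 5]{P},
which rest on \cite{Lu}. The set $\mathbf wM_w$ is the leaf of $\pi$ through
$\mathbf w$. The set $M_w$ lies in $S_U$, and $g\mapsto n_-$ maps it
diffeomorphically onto $N^-\cap\mathbf w^{-1}N^+\mathbf w$. The symplectic form of
$-\pi$, translated to $M_w$, is
\begin{equation}\label{luform}
\sum_{j=1}^n\frac i{\langle\gamma_j,\gamma_j\rangle}\,
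\frac{d\eta_j\wedge d\bar\eta_j}{1+|\eta_j|^2}.
\end{equation}
In view of the parts already established in \cite{P}, the conjecture amounts to
the statement that \eqref{luform} is the restriction of $\omega_U$.

\begin{proof}[Proof of Theorem~\ref{thm:lu}]
Fix $g=n_-an_+\in M_w$. Let $\mathcal T\subset L\fr u$ be the right trivialized
tangent space of $M_w$ at $g$. The translate of $-\pi$ at $g$ is
\[
\varpi=\Ad(g)\HH\Ad(g)^{-1}-\HH_w,\qquad
\HH_w=\Ad(\mathbf w)^{-1}\HH\Ad(\mathbf w).
\]
It is skew with image $\mathcal T$, so its kernel is $\mathcal T^\perp$. Put
\[
\fr n_w=\fr n^-\cap\Ad(\mathbf w)^{-1}\fr n^+,\qquad
\mathcal V=(\fr n_w+\fr n_w^*)\cap L\fr u .
\]
Both $\mathcal V$ and $\mathcal T$ have real dimension $2n$. The difference
$\Pi_g-\varpi=\HH+\HH_w$ vanishes on $\mathcal V$.

We claim that the pairing of $\mathcal V$ with $\mathcal T$ is nondegenerate. Let
$v\in\mathcal T$ be orthogonal to $\mathcal V$. Then $v=y+v_0-y^*$, where
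$v_0\in\fr t$ and $y\in\fr n^-\cap\Ad(\mathbf w)^{-1}\fr n^-$. Differentiating the
factorization of $g$ gives
\begin{equation}\label{tangent}
\Ad(n_-)^{-1}v\in\fr n_w+\fr h_{\mathbb R}+\fr n^+ .
\end{equation}
The element $v_0-y^*$ lies in $\Ad(\mathbf w)^{-1}(\fr h+\fr n^+)$. This algebra
is stable under $\Ad(n_-)^{-1}$ and is contained in $\fr n_w+\fr h+\fr n^+$. Hence
\[
\Ad(n_-)^{-1}y\in\fr n^-\cap(\fr n_w+\fr h+\fr n^+)=\fr n_w .
\]
So $y\in\fr n_w$, which forces $y=0$. Now the $\fr h$-component of
$\Ad(n_-)^{-1}v$ is $v_0\in\fr t$, and \eqref{tangent} gives $v_0=0$. This proves
the claim.

It follows that $\varpi$ maps $\mathcal V$ onto $\mathcal T$. So any two vectors
in $\mathcal T$ can be written as $\varpi\xi=\Pi_g\xi$ and
$\varpi\xi'=\Pi_g\xi'$, with $\xi,\xi'\in\mathcal V$. Both symplectic forms take
the value $\langle\varpi\xi,\xi'\rangle$ on this pair.
\end{proof}

\end{document}
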